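\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\advance\hoffset-20mm \advance\textwidth41mm
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{problem}{Problem}
\def\PP{{\mathbb P}}
\def\ZZ{{\mathbb Z}}
\def\GG{{\mathbb G}}
\def\CC{{\mathbb C}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\sloppy
\title[Smooth invariant varieties of binary forms]{Regular homology projective spaces\\ and smooth invariant varieties of binary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A smooth projective variety is regular if the affine group of the line acts on it and the translations fix exactly one point. We prove that a regular variety of sufficiently large dimension with the Betti numbers of a projective space is a projective space or an odd-dimensional quadric. It follows that a smooth $\PGL_2$-invariant projective variety of binary forms of large dimension consists of the $k$th powers either of all forms of a given degree, or of those whose quadratic invariant vanishes.
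\end{abstract}
\maketitle

\section*{Introduction}

Let $X$ be a smooth irreducible projective variety of dimension $n$ over $\CC$, and let $B=T\ltimes U$, with $T=\GG_m$ and $U=\GG_a$, be the group of substitutions $t\mapsto at+b$. A $B$-variety $X$ is called \emph{regular} if $U$ has a single fixed point on it. Flag varieties and smooth Schubert varieties are regular. So is every smooth closed $\PGL_2$-invariant subvariety in the projective space of binary forms of a given degree.

Akyildiz and Carrell~\cite{AC1},~\cite{AC2} computed the cohomology ring of a regular variety from the fixed point scheme of $U$, and Brion and Carrell~\cite{BC} did the same for equivariant cohomology. Much less is known about the varieties themselves. The first case of the classification problem is that of the smallest possible cohomology, where $X$ has the Betti numbers of $\PP^n$. As we shall see, it amounts to finding all smooth invariant varieties of binary forms.

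Projective spaces and odd-dimensional quadrics give two series of examples. Mukai and Umemura~\cite{MU} studied two more, the Fano threefolds arising as orbit closures of the octahedral and the icosahedral forms, and Aluffi and Faber~\cite{AF} found all binary forms with a smooth orbit closure. The adjoint variety of $G_2$ is an example of dimension five.

The problem is also a case of Tolman's symplectic version~\cite{To} of Petrie's problem, which concerns Hamiltonian circle actions on manifolds with minimal Betti numbers. For isolated fixed points the possible weights were found in~\cite{To} for $n=3$, and by Godinho--Sabatini~\cite{GS} and Jang--Tolman~\cite{JT} for $n=4$.

\smallskip

In this paper we solve the classification problem in all but finitely many dimensions. Theorem~\ref{main} states that for $n\ge n_0$ only the two series occur. We do not compute $n_0$, and the list of sporadic examples below this bound remains undetermined.

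In Section~\ref{s1} we embed $X$ into a space of binary forms and extend the action to $\PGL_2$. Section~\ref{s2} gives restrictions on the weights of $T$ at its fixed points. They come from localization, as in~\cite{Ha} and~\cite{To}, from the Cousin complex~\cite{Ke},~\cite{Wu}, and from Wronskians of exponential polynomials, a device familiar from bispectral duality~\cite{MTV}. In Section~\ref{s3} we relate the weights to the Hilbert series of $X$ and apply $q$-differences in the manner of Gelfond~\cite{Ge}. The theorem is proved in Section~\ref{s4}. Examples and remaining questions are collected in Section~\ref{s5}.

\section{Regular varieties and binary forms}\label{s1}

Let $X$ be regular, let $o$ be the $U$-fixed point, and let $\partial$ be the vector field generating $U$. We normalize the weights of $T$ so that $\partial$ has weight one. The following facts can be found in~\cite{AC2},~\cite{BC}. The set $X^T$ is finite. The point $o$ is the origin of an open $T$-invariant chart $X_o\cong\CC^n$ with homogeneous coordinates $x_1,\ldots,x_n$ of positive weights, and
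\begin{equation}\label{AC}
\CC[x_1,\ldots,x_n]/(\partial x_1,\ldots,\partial x_n)\cong H^*(X,\CC),
\end{equation}
where weight $k$ corresponds to degree $2k$.

\begin{definition}
A \emph{regular homology projective space} is a regular variety of dimension $n\ge1$ with the Betti numbers of $\PP^n$.
\end{definition}

By~\eqref{AC}, the condition means that $\partial$ acts on the cotangent space at $o$ as one Jordan block. In this case the weights of the coordinates are $1,\ldots,n$.

We identify binary forms of degree $N$ with the space $V_N$ of polynomials in $t$ of degree at most $N$. The coefficient of $t^a$ is a linear function $c_a$ of weight $a$.

\begin{proposition}\label{emb}
Let $X$ be a regular homology projective space. Then $\Pic X$ is generated by an ample line bundle $L$, and sections of $L$ define a $B$-equivariant embedding $X\subseteq\PP(V_N)$ whose image contains $1$, $t$ and $t^N$.

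Conversely, a smooth irreducible closed $B$-invariant subvariety of $\PP(V_D)$ of positive dimension equals $\{P^k\mid P\in X\}$ for some $k\ge1$ and some $X\subseteq\PP(V_N)$ as above.
\end{proposition}

\begin{proof}
The components of $X\setminus X_o$ form a basis of $\Pic X$. So $X\setminus X_o$ is a prime divisor, given by a section $s$ of the ample generator $L$. Linearize $L$ so that $s$ has weight zero, put $c_a=\partial^as/a!$, and let $c_N$ be the last nonzero section in this sequence. Consider the equivariant map $\varphi\colon x\mapsto\sum c_a(x)t^a$. Its base locus is $U$-invariant and misses $o$, hence is empty.

The divisor of $s$ misses $o$, so it is not $U$-invariant and $c_1\ne0$. Thus $c_1/s$ is a coordinate of weight one, and $c_1/s,\ldots,c_n/s$ are coordinates on $X_o$. Therefore $\varphi$ is unramified at $o$, and so everywhere. The complement of the diagonal in $X\times_{\PP(V_N)}X$ is then complete and has no $U$-fixed points. Hence it is empty and $\varphi$ is an embedding. Since $c_1/s$ is not constant, some $P\in X$ has a simple root at $0$. The closure of its $T$-orbit contains $t$. Similarly, $t^N\in X$.

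For the converse, $\partial$ has one Jordan block on the tangent space of $\PP(V_D)$ at $1$, hence on each invariant subspace. So the subvariety is a regular homology projective space. The restriction of the constant term $c_0$ is a $T$-eigensection of some $L^k$ that does not vanish at $o$. Up to a scalar it is $s^k$, and $\exp(t\partial)s^k=(\exp(t\partial)s)^k$.
\end{proof}

From now on $X\subseteq\PP(V_N)$ is as in Proposition~\ref{emb}. It has $n+1$ fixed points $p_i=t^{\mu_i}$, where
$$
0=\mu_0<1=\mu_1<\mu_2<\ldots<\mu_n=N.
$$
Let $\widehat T_P\subseteq V_N$ be the affine tangent space at $P\in X$. For $P=p_i$ it is spanned by monomials $t^a$, $a\in A_i$. The weights of local coordinates at $p_i$ are pairwise distinct and form the set
$$
W_i=\{a-\mu_i\mid a\in A_i,\ a\ne\mu_i\}.
$$
In particular, $W_0=\{1,\ldots,n\}$, and all elements of $W_i$ are at least $-\mu_i$. Passing to limits along $T$-orbits, we see that the degree of any $P\in X$ is some $\mu_i$, and then $A_i$ is the set of degrees of nonzero elements of $\widehat T_P$. Likewise, at a simple root of $P$ these elements have the set of vanishing orders $A_1$.

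A closed $T$-invariant subset of dimension $d$ contains at least $d+1$ fixed points, because the coordinates $c_a$ of its fixed points have no common zero on it. On the other hand, the set $X\cap\PP(V_{\mu_i})$ is cut out in $X$ by $n-i$ equations. So it has dimension $i$, and by~\cite{BB} the set $W_i$ has exactly $i$ negative elements.

We use the Lefschetz formula~\cite{AB} for a $T$-equivariant vector bundle $\mathcal F$:
\begin{equation}\label{Lef}
\sum_b(-1)^b\ch H^b(X,\mathcal F)=\sum_i\frac{\ch\mathcal F_{p_i}}{\prod_{w\in W_i}(1-q^w)}.
\end{equation}
The fibre $L_{p_i}$ has weight $\mu_i$. Define the index $r$ by $-K_X=rL$.

\begin{proposition}\label{sl2}
We have $-1\in W_i$ for $i>0$ and $1\in W_i$ for $i<n$. The subvariety $X$ is $\PGL_2$-invariant, and $rN=n(n+1)$. For every $k\le n$ there is a polynomial $S_k$ of degree at most $k$ with
$$
S_k(\mu_i)=\sum_{w\in W_i}w^k,\qquad S_k(N-\mu)=(-1)^kS_k(\mu).
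$$
\end{proposition}

\begin{proof}
The $U$-orbit of $p_i$ gives $-1\in W_i$ for $i>0$. The torus acts trivially on $H^b(X,\Omega^a)$, so $\sum_i\prod_{w\in W_i}(1+yq^w)/(1-q^w)$ does not depend on $q$. Differentiate at $y=-1$ and take the coefficient of $q$. We find, as in~\cite{Ha}, that the weights $1$ and $-1$ occur equally often. Since $1\notin W_n$, the first assertion follows.

Put $\Pi(\mu)=\prod_i(\mu-\mu_i)$. By Bott's formula~\cite{Bo}, the sum $\sum_i\Phi(\mu_i,W_i)/\prod_{w\in W_i}w$ vanishes for every polynomial $\Phi$ of degree less than $n$ that is symmetric in the weights. Taking powers of $\mu$ we get $\prod_{w\in W_i}w=\delta\,\Pi'(\mu_i)$ with a constant $\delta\ne0$. The general case then says that a symmetric polynomial in $W_i$ of degree $k\le n$ is a polynomial in $\mu_i$ of degree at most $k$.

In particular, $\prod_{w\in W_i}(w+\lambda)=K(\mu_i,\lambda)$ for a polynomial $K$ of total degree at most $n$. We know its zeros for three values of $\lambda$:
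$$
K(\mu,0)=\delta\,\Pi'(\mu),\qquad K(\mu,1)=(n+1)\delta\,\frac{\Pi(\mu)}{\mu},\qquad K(\mu,-1)=(n+1)\delta\,\frac{\Pi(\mu)}{\mu-N}.
$$
The coefficient of $\mu^{n-1}$ is an affine function of $\lambda$. This gives $\sum_i(\mu_i-N/2)=0$.

Apply Bott's formula to the $(n+1)$-dimensional variety $\PGL_2\times_BX$ and the pull-back of the hyperplane class of $\PP(V_N)$. The two $T$-invariant fibres contribute equally, so the top self-intersection of this class is, up to sign,
$$
2\sum_i\frac{(\mu_i-N/2)^{n+1}}{\delta\,\Pi'(\mu_i)}=\frac2\delta\sum_i(\mu_i-N/2)=0.
$$
Hence $\PGL_2\cdot X$ has dimension $n$ and equals $X$. The substitution $t\mapsto1/t$ yields $\mu_{n-i}=N-\mu_i$ and $W_{n-i}=-W_i$, which is the symmetry of $S_k$. Finally, $S_1(\mu)=n(n+1)/2-r\mu$, so $rN=n(n+1)$.
\end{proof}

Thus $X$ is a Fano variety. If $N=n$, then $X=\PP^n$. If $N=n+1$, then $r=n$ and $X$ is an invariant quadric. Such a quadric exists only for even $N$, and it is unique.

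\begin{definition}
The variety $X$ is \emph{exceptional} if $N\ge n+2$.
\end{definition}

\section{Weights at the fixed points}\label{s2}

In this section and the next, $X$ is exceptional and $n\ge5$. The constants in $O(\cdot)$ are absolute, and $a\lesssim b$ means $a=O(b)$.

Let $m\ge1$ be the largest index with $\mu_m=m$. Then $\PP(V_m)\subseteq X$, and for $i\le m$ the negative weights at $p_i$ are $-1,\ldots,-i$. Let $h$ be the least positive integer not in $W_1$, and put $u=h+1$. So $u$ is the least non-negative integer not in $A_1$. We have $m<u$ and $3\le u\le n$, since $h=n$ would give $r=n+1$.

By a \emph{hole} at $p_i$ we mean an element of $\{1,\ldots,n\}\setminus W_i$. A \emph{defect} is a hole or a weight greater than $n$. The number of holes exceeds the number of the other defects by $i$. For a polynomial $f(w)=\sum f_kw^k$ of degree at most $n$ put
$$
F_f(\mu)=\sum_kf_k\,(S_k(\mu)-S_k(0)).
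$$
If $f\le0$ on $[1,n]$ and $f\ge0$ on $[n,\infty)$, then
\begin{equation}\label{pos}
F_f(\mu_i)=\sum_{w\in W_i,\ w<0}f(w)+\sum_{\text{defects } w\text{ at }p_i}|f(w)|.
\end{equation}
For $f=w-n$ and $i=1$ this shows that the defects $w\ne h$ at $p_1$ satisfy
\begin{equation}\label{ur}
\sum_{w\ne h}|w-n|=u-r.
\end{equation}
In particular, $r\le u$, $N\ge n^2/u$, and all defects at $p_1$ lie in $[h,2n]$.

Pair the holes $w'\ne h$ at $p_1$ with the weights $w>n$. Then $\sum(w-w')=u-r$, and for $k\le5$
\begin{equation}\label{Dk}
D_k:=S_k(1)-S_k(0)=(-1)^k-h^k+\sum(w^k-w'^k)=O(n^{k-1}u).
\end{equation}
Since $w+w'\ge n+h$, we also have $D_2\ge n(u-2r)$. The symmetry of $S_2$ and $S_3$ gives
\begin{equation}\label{S23}
\begin{aligned}
S_2(\mu)-S_2(0)&=D_2\,\mu(N-\mu)/(N-1),\\
S_3(\mu)-S_3(0)&=-\mu rn(n+1)/2+\tau\mu(N-\mu)(N-2\mu)/2,
\end{aligned}
\end{equation}
where $\tau$ is the coefficient of $\mu^3$ in $S_3$. Setting $\mu=1$ we get $\tau N^2=O(n^2u)$. Hence for a monic cubic $f$ with roots in $[0,2n]$ and for $1\le\mu\le N$ we have
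\begin{equation}\label{lin}
F_f(\mu)=O(\mu n^2u),\qquad F_f(\mu)=\mu F_f(1)+O(\mu^2u^2).
\end{equation}
Take $f=w^2(w-n)$ and suppose that $\mu_i\le5m$. The negative weights contribute $O(\mu_i^3n)=O(\mu_in^2u)$ to~\eqref{pos}. So
\begin{equation}\label{top}
|w|\lesssim n+(\mu_in^2u)^{1/3}\quad\text{for all }w\in W_i,\text{ if }\mu_i\le5m.
\end{equation}

The next three lemmas are of a geometric nature.

\begin{lemma}\label{gap}
If $1\le i\le n/2$ and $\mu_i-\mu_{i-1}\ge2$, then $\mu_{i+1}-\mu_i\ge2$.
\end{lemma}

\begin{proof}
Filter $X$ by the order of vanishing at $t=0$. The stratum $Z_l$ containing $p_l$ is an affine space of codimension $l$. For an equivariant vector bundle $\mathcal F$, the local cohomology groups $C^l=H^l_{Z_l}(\mathcal F)$ form a complex of $T$-modules computing $H^*(X,\mathcal F)$; see~\cite{Ke},~\cite{Wu}. The module $C^l$ has a filtration with quotients $H^0(Z_l,\mathcal F\otimes\det\mathcal N\otimes S^k\mathcal N)$, $k\ge0$, where $\mathcal N$ is the normal bundle. So its lowest weight is the lowest weight of $\mathcal F_{p_l}$ plus the sum of $|w|$ over the negative $w\in W_l$.

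Take $\mathcal F=\Omega^{i-1}\otimes L^{-1}$. By the Akizuki--Nakano theorem, $H^i(X,\mathcal F)=0$. The lowest weights of $C^{i-1}$ and $C^i$ are $-\mu_{i-1}$ and $1-\mu_i$, and that of $C^{i+1}$ is at least $3-\mu_{i+1}$. The weight $1-\mu_i$ does not occur in $C^{i-1}$, so it occurs in $C^{i+1}$.
\end{proof}

With a linear function $\lambda$ on $\CC[t]$ we associate the series $g_\lambda(x)=\sum_a\lambda(t^a)x^a/a!$. If $\lambda\ne0$ vanishes on $\widehat T_P$ and $\deg P=\mu_i$, then no element of $\widehat T_P$ has degree $\ord g_\lambda$. In other words, $\ord g_\lambda\notin A_i$.

\begin{lemma}\label{wr}
Let $i\ge2$, let $-k'_1,\ldots,-k'_i$ be the negative elements of $W_i$, and let $k_1,\ldots,k_i$ be the $i$ smallest positive integers not in $W_i$. Then $\sum k_j+\sum k'_j\le\mu_iu$.
\end{lemma}

\begin{proof}
Put $\mu=\mu_i$. The set $X\cap\PP(V_\mu)\cap\{c_0=c_1=0\}$ has $i-1$ fixed points, so its translates sweep out a set of dimension at most $i-1$. Hence some $P\in X$ of degree $\mu$ has simple roots $t_1,\ldots,t_\mu$.

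Since $u\notin A_1$, for each $l$ there is a function $Q\mapsto Q^{(u)}(t_l)+\sum_{a<u}\beta_{l,a}Q^{(a)}(t_l)$ vanishing on $\widehat T_P$. Its series is $e^{t_lx}$ times a polynomial of degree $u$. These $\mu$ series are linearly independent. Their Wronskian is an exponential times a nonzero polynomial of degree at most $\mu u$. The orders of the elements of their span are therefore $\mu$ distinct integers outside $A_i$ with sum at most $\binom\mu2+\mu u$. On the other hand, the $\mu$ smallest non-negative integers outside $A_i$ have sum $\binom\mu2-\sum(\mu-k_j')+\sum(\mu+k_j)$.
\end{proof}

\begin{lemma}\label{pade}
Let $m\ge2$. There are non-negative integers $u_1<u_2$ outside $A_2$ such that $\ell=u-u_1\ge0$, and either $u_1+u_2\le2u$ or $\ell(\ell+1)=u(N-u+1)/(N-1)$.
\end{lemma}

\begin{proof}
For $P\in X$ with a simple root at $0$ there is a unique function $\lambda=c_u+\gamma_1c_{u-1}+\ldots+\gamma_uc_0$ vanishing on $\widehat T_P$. The coefficient $\gamma_1$ is a regular function of weight one on the cell $Z_1$, so $\gamma_1=\gamma c_2/c_1$ with a constant $\gamma$. An element of $\PGL_2$ sends each $t^a$ to $t^a(1+t)^{N-a}$. So the tangent space at $t(1+t)^{N-1}$ contains $t^{u-1}(1+t)^{N-u+1}$, whence $\gamma=-(N-u+1)/(N-1)$.

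Now take $P=t-t^2$. Then $u!\,g_\lambda=x^{u_1}\pi(x)$, where $\pi(0)\ne0$ and $\pi=x^\ell-u\gamma x^{\ell-1}+\ldots$. The substitution $t\mapsto1-t$ fixes $P$ and turns $g_\lambda(x)$ into $e^xg_\lambda(-x)$. So neither $u_1$ nor $u_2=u_1+\ord(\pi(x)-e^x\pi(-x))$ is in $A_2$.

By the classical formula for Pad\'e approximants of $e^x$, see~\cite{BG}, the last order is at most $2\ell+1$, with equality only for
$$
\pi(x)=\sum_{k=0}^\ell\frac{(2\ell-k)!}{k!\,(\ell-k)!}\,x^k=x^\ell+\ell(\ell+1)x^{\ell-1}+\ldots.
$$
If the order is at most $2\ell$, then $u_1+u_2\le2u$.
\end{proof}

\section{The Hilbert series}\label{s3}

Let $H(z,q)=\sum_{j\ge0}z^j\ch H^0(X,L^j)$. There are unique integers $v_{j,a}$ with
$$
H(z,q)=\prod_{j\ge1}\prod_{a=0}^{jN}(1-z^jq^a)^{-v_{j,a}}.
$$
Put $v_j(q)=\sum_av_{j,a}q^a$ and $A_i(q)=\sum_{a\in A_i}q^a$.

\begin{proposition}\label{hs}
The following assertions hold.
\begin{itemize}
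\item[(1)] $v_j(q)=q^{jN}v_j(q^{-1})$ for all $j$.
\item[(2)] $v_1\equiv(1-q)^{-1}$ and $v_j\equiv0$ modulo $q^u$ for $j\ge2$.
\item[(3)] $\ord v_j>mj$ for $j\ge2$.
\item[(4)] $A_i(q)=\sum_{j\ge1}v_j(q)\,q^{-(j-1)i}$ in $\ZZ[[q]]$ for $0\le i\le m$.
\end{itemize}
\end{proposition}

\begin{proof}
Assertion (1) follows from the $\PGL_2$-invariance of $X$.

The sections $c_0,\ldots,c_h$ are algebraically independent. So for (2) it suffices to show that every section $\sigma$ of $L^j$ of weight at most $h$ is a polynomial in them. Restricting to $X_o$ we see that $c_0^k\sigma=\Phi(c_0,\ldots,c_h)$ for some $k\ge0$ and some form $\Phi$. Take $k$ minimal. If $k>0$, then $\Phi(0,c_1,\ldots,c_h)$ is a nonzero form vanishing on $X\cap\{c_0=0\}$. This is impossible, since $c_0/c_1,c_2/c_1,\ldots,c_h/c_1$ are part of a coordinate system at $p_1$.

The ring $\bigoplus H^0(X,L^j)$ is Cohen--Macaulay because $X$ is Fano, and $c_{\mu_0},\ldots,c_{\mu_n}$ is a system of parameters. Hence $G(z,q)=H(z,q)\prod_l(1-zq^{\mu_l})$ is a polynomial with non-negative coefficients. By~\eqref{Lef} and Kodaira vanishing, for $i\le m$ we have
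\begin{equation}\label{G}
G(q^{-i},q)=\frac{\prod_{l\ne i}(1-q^{\mu_l-i})}{\prod_{w\in W_i}(1-q^w)}=\frac{\prod_{l>i}(1-q^{\mu_l-i})}{\prod_{w\in W_i,\,w>0}(1-q^w)}.
\end{equation}
This series lies in $1+q\ZZ[[q]]$. Taking $i=m$, we see that $a>mj$ for every non-constant monomial $z^jq^a$ of $G$. The monomials in the product expansion of $G$ are products of these finitely many monomials. This proves (3) and allows us to substitute $z=q^{-i}$ in the expansion. Comparing the exponents with~\eqref{G} we obtain (4).
\end{proof}

Let $\Delta_j$ be the operator on sequences given by $(\Delta_jA)_i=A_{i+1}-q^{-(j-1)}A_i$. It kills the $j$th term in Proposition~\ref{hs}(4) and multiplies the $k$th term by $q^{-(k-1)}-q^{-(j-1)}$. Apply at most $E$ of the operators $\Delta_1,\ldots,\Delta_E$ and evaluate at an index $i$ with $i+E\le m/2$. Then the $k$th term, for $k>E$, has order greater than
\begin{equation}\label{tail}
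km-(k-1)(i+E)>Em/2.
\end{equation}

\begin{lemma}\label{bound}
For $i\le m/2$ all weights at $p_i$ are $O(n\sqrt{u/m})$.
\end{lemma}

\begin{proof}
Let $\rho$ be the maximum of $\deg A_i(q)$ over $i\le m/2$, and put $E=\lceil2\rho/m\rceil$. If $i+E\le m/2$, then $(\Delta_1\cdots\Delta_EA)_i$ has degree at most $\rho$ and, by~\eqref{tail}, order greater than $\rho$. So it is zero, and $\deg A_{i+E}\le\max(\deg A_i,\ldots,\deg A_{i+E-1})$. Thus $\rho$ is attained at some $i<E$. Now~\eqref{top} gives $\rho\lesssim n+(\rho n^2u/m)^{1/3}$.
\end{proof}

\begin{lemma}\label{end}
Let $m\ge2$. There is an integer $j$ with $2\le j\le u/(m-1)$ and the following property: if $E=\lceil2jN/m\rceil$ is at most $m/2$, then $N\le n+E$.
\end{lemma}

\begin{proof}
The monomial $q^u$ occurs in $A_1(q)-A_0(q)=\sum_{j\ge2}v_j(q)(q^{-(j-1)}-1)$. So $mj<\ord v_j\le u+j-1$ for some $j\ge2$, and then $j\le u/(m-1)$.

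Note that $j\le E$. Apply all $\Delta_k$ with $k\le E$, $k\ne j$, and evaluate at $i=0$. The result is a Laurent polynomial of degree at most $N$. By~\eqref{tail} it agrees modulo $q^{jN+1}$ with
$$
v_j(q)\prod_{k\le E,\ k\ne j}\bigl(q^{-(j-1)}-q^{-(k-1)}\bigr).
$$
The latter has degree at most $jN$, so the two are equal. Hence $\deg v_j\le N+(j-1)(E-1)$. By Proposition~\ref{hs}(1) we get $\ord v_j\ge(j-1)(N-E+1)$. Therefore $(j-1)(N-E)\le u\le n$.
\end{proof}

\section{Varieties of large dimension}\label{s4}

\begin{theorem}\label{main}
There is an integer $n_0$ such that every regular homology projective space of dimension $n\ge n_0$ is equivariantly isomorphic to $\PP(V_n)$ or, with $n$ odd, to the invariant quadric in $\PP(V_{n+1})$.
\end{theorem}

Assume that there is a sequence of exceptional varieties with $n\to\infty$, and put $\omega=u/m$. The three lemmas below apply to every such sequence, and so to its subsequences.

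\begin{lemma}\label{omega}
If $\omega\to\infty$, then $m\to\infty$. In any case $\omega\lesssim n^{1/100}$.
\end{lemma}

\begin{proof}
We may suppose that $\omega\to\infty$, so that $m=o(n)$. Lemma~\ref{gap} gives $\mu_{3m}\ge5m$. Let $i$ be the least positive index with $\mu_i\ge5i/3$. Then $2\le i\le3m$ and $\mu:=\mu_i\le N/2$. Let $-\kappa$ be the smallest weight at $p_i$, so $\kappa\le\mu$. Our aim is to show that $\kappa\gtrsim n\omega$.

Take $f=(w-n)(w-c)^2=c^2(w-n)-2cw(w-n)+w^2(w-n)$ with $c\ge2n$. By~\eqref{S23} and the bound $D_2\ge n(u-2r)$ we have $F_{w(w-n)}(\mu)\ge\mu nu/2-\mu nr$. Since $F_{w-n}(\mu)=-r\mu$, we get
$$
F_f(\mu)\le-c\mu nu+O(\mu n^2u).
$$
On the other hand, $F_f(\mu)\ge-i(n+\kappa)(c+\kappa)^2$ by~\eqref{pos}. Choosing $c=Cn+\kappa$ with a large constant $C$ we obtain
\begin{equation}\label{dich}
\mu n\omega\lesssim(n+\kappa)^2.
\end{equation}

Suppose that $\kappa<n$ along a subsequence. Then $\kappa\le\mu=o(n)$ by~\eqref{dich}. Put $x=u/n$ and consider two cases.

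\smallskip

\emph{Case 1: $x\ge3/5$.} Take the same $f$ with $c=3n/2$. By~\eqref{ur}, the sum of $|w-n|$ over all defects at $p_1$ is at most $n$. These defects satisfy $|w-c|\le c-h\le0.9n+1$. So~\eqref{pos} and~\eqref{lin} give
$$
F_f(\mu)\le\mu n^3(0.81-2.25+o(1))=-\mu n^3(1.44+o(1)).
$$
But $F_f(\mu)\ge-i(n+\kappa)(c+\kappa)^2\ge-\mu n^3(1.35+o(1))$, a contradiction.

\smallskip

\emph{Case 2: $x<3/5$.} Take $f=(w-n)^3$. By~\eqref{pos} and~\eqref{ur},
$$
F_f(1)\le-(n+1)^3+(n+1-u)^3+u^3\le-3n^3x(1-x).
$$
Since $\mu=o(n)$, formula~\eqref{lin} gives
\begin{equation}\label{up}
F_f(\mu)\le-\mu n^3x\,(3-3x+o(x)).
\end{equation}
Let $k_j$, $k'_j$ be as in Lemma~\ref{wr}. Put $k_0=\min(n,\mu u/i)$ and $y=k_0/n$. Then $5x/3\le y\le1$, $iy\le\mu x$ and $\kappa=o(k_0)$. The convex function $\max(n-k,0)^3$ lies above its tangent at $k_0$. So~\eqref{pos} and Lemma~\ref{wr} yield
\begin{align*}
F_f(\mu)&\ge\sum_j\max(n-k_j,0)^3-\sum_j(n+k_j')^3\\
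&\ge i(n-k_0)^3+3(n-k_0)^2\sum_jk_j'-\sum_j(n+k_j')^3\\
&\ge i(n-k_0)^3-in^3-10\,i\kappa nk_0=-in^3y\,(3-3y+y^2+\eta y),
\end{align*}
where $\eta=10\kappa/k_0\to0$. For fixed $\eta<1$ the last bracket is a positive decreasing function of $y\in[0,1]$. Hence
$$
F_f(\mu)\ge-\mu n^3x\,(3-5x+25x^2/9+o(x)).
$$
Together with~\eqref{up} this forces $x\ge18/25+o(1)$, a contradiction.

\smallskip

Thus $\kappa\ge n$ for large $n$, and~\eqref{dich} with $\mu\ge\kappa$ gives $\kappa\gtrsim n\omega$. Consider the component through $p_i$ of the fixed locus of the subgroup of order $\kappa$ in $T$. It is smooth, and $-\kappa$ is one of its weights at $p_i$. Its lowest $T$-fixed point is some $p_l$ with $l<i$, and $W_l$ contains a positive multiple of $\kappa$. By the choice of $i$ we have $\mu_l\le5m$. Now~\eqref{top} shows that $m^2\gtrsim n$, so $m\to\infty$.

By Lemma~\ref{bound}, the polynomial $S_{200}$ is $O(n(n\sqrt\omega)^{200})$ at the integers of $[0,m/2]$. By Lagrange interpolation the same bound holds on $[0,5m]$. Therefore $(n\omega)^{200}\lesssim S_{200}(\mu_l)\lesssim n(n\sqrt\omega)^{200}$, that is, $\omega\lesssim n^{1/100}$.
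\end{proof}

\begin{lemma}\label{int}
For large $n$ we have $m\ge3$, $N\lesssim n\sqrt u$ and $u\gtrsim n^{2/3}$.
\end{lemma}

\begin{proof}
Suppose that $m\le2$ along a subsequence. By Lemma~\ref{omega}, $u$ is bounded. Hence $N\gtrsim n^2$, and by~\eqref{ur} all defects $w\ne h$ at $p_1$ are $n+O(1)$.

We claim that $\mu_2\le15$. Otherwise only $p_0$ and $p_1$ contribute to~\eqref{Lef} for $\mathcal F=L$ modulo $q^{16}$, and for large $n$
$$
\ch H^0(X,L)\equiv(1-q^2-q^3-\ldots-q^{h+1})\sum_{k\ge0}p(k)q^k\pmod{q^{16}},
$$
where $p(k)$ is the number of partitions of $k$. Since $h\ge2$, the coefficient of $q^{15}$ is at most $p(15)-p(13)-p(12)=176-101-77<0$, which is absurd.

Since $S_2(\mu_2)$ is an integer, \eqref{S23} shows that $N-1$ divides $D_2\mu_2(\mu_2-1)=O(n)$. So $D_2=0$. But by~\eqref{Dk} either $D_2=1-h^2<0$ or $D_2>n-h^2>0$. This proves $m\ge3$.

Now $S_3$ takes integer values at $0,1,2,3$, so $6\tau\in\ZZ$. If $\tau\ne0$, then $N^2\lesssim n^2u$. If $\tau=0$, then~\eqref{Dk} and~\eqref{S23} give
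$$
h^3+1\ge rn^2/2+(n^2+nh+h^2)(u-r)\ge un^2/2.
$$
It follows first that $h\ge n/\sqrt2$, and then that $u-r\le n/2$. So $r\ge n/5$ and $N\lesssim n$. In both cases $n^2/u\le N\lesssim n\sqrt u$.
\end{proof}

\begin{lemma}\label{big}
For large $n$ we have $u>n^{7/10}$.
\end{lemma}

\begin{proof}
Suppose that $u\le n^{7/10}$ along a subsequence. Then $u=o(N)$, and $m>\sqrt n$ by Lemmas~\ref{omega} and~\ref{int}. By Proposition~\ref{hs}, the set $A_2$ contains all non-negative integers less than $u(1-2/m)$. So in Lemma~\ref{pade} we have $\ell\le2\omega$, and the second alternative there is impossible. We obtain two holes $h_1=u_1-2$ and $h_2=u_2-2$ at $p_2$ with
$$
h_1,h_2=h+O(\omega),\qquad h_1+h_2\le2h-2.
$$

For $i=1,2$ let $C_i$ be the sum of $|w-n|^3$ over the remaining defects at $p_i$, that is, those other than $h$, respectively $h_1,h_2$. For $g=(w-n)^3$, formula~\eqref{pos} and convexity give
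$$
F_g(2)-2F_g(1)\ge(n+1)^3-(n+2)^3+6(n-h)^2+C_2-2C_1.
$$
The left-hand side is $O(u^2)$ by~\eqref{lin}. So $C_2-2C_1\le-(3+o(1))n^2$. Since $C_1\le u^3$, all remaining defects are within $2u$ of $n$. For $f=w^2(w-n)^3$ we therefore get from~\eqref{pos}
\begin{equation}\label{five}
\begin{aligned}
F_f(1)&=O(n^3u^2),\\
F_f(2)-2F_f(1)&=n^2(C_2-2C_1)+O(nu^4+n^3u\omega)\le-(3+o(1))n^4.
\end{aligned}
\end{equation}

Let us estimate the third derivative of $F_f$. The sum of $|w-n|$ over the remaining defects at $p_2$ is $h_1+h_2+3-2r=O(u)$. As in~\eqref{Dk}, this gives $S_k(2)-S_k(0)=O(n^{k-1}u)$ for $k\le5$. By the symmetry of $S_k$ we may write
$$
S_k(\mu)=(1-2\mu/N)^\varepsilon\,(S_k(0)+\alpha\xi+\beta\xi^2),\qquad\xi=\mu(1-\mu/N),
$$
where $\varepsilon\in\{0,1\}$ is the parity of $k$. Since $S_k(0)/N=O(n^{k-1}u)$, the values at $\mu=1,2$ show that $\alpha,\beta=O(n^{k-1}u)$. Hence $S_k'''=O(n^{k-1}u/N)$ and $F_f'''=O(n^2u^2)$ on $[0,N]$.

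Take $i=\lfloor\sqrt n\rfloor$, so that $\mu_i=i$. Newton's formula and~\eqref{five} give
$$
F_f(i)=iF_f(1)+\binom i2\bigl(F_f(2)-2F_f(1)\bigr)+O(i^3n^2u^2)\le-(3/2+o(1))n^5.
$$
But $F_f(i)\ge-i^3(n+i)^3$ by~\eqref{pos}, and this bound is of order $n^{9/2}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $j$ and $E$ be as in Lemma~\ref{end}. Then $j\lesssim\omega$ and $E\lesssim\omega^2N/u$. By Lemmas~\ref{omega}--\ref{big},
$$
E/m\lesssim\omega^3N/u^2\lesssim\omega^3nu^{-3/2}\lesssim n^{-1/50}.
$$
So Lemma~\ref{end} applies for large $n$, and $d:=N-n\le E\lesssim Nn^{-17/25}$. It follows that $N\lesssim n$ and $d\lesssim n^{8/25}$. By Proposition~\ref{sl2}, $N$ divides $n(n+1)$, and hence $d(d-1)$. Since $d(d-1)<N$ for large $n$, we get $d\le1$. This contradicts the assumption that $X$ is exceptional.
\end{proof}

Combining Theorem~\ref{main} with Proposition~\ref{emb} we obtain

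\begin{corollary}
Let $Y\subseteq\PP(V_D)$ be a smooth irreducible closed $\PGL_2$-invariant subvariety of dimension $n\ge n_0$. Then either $D=kn$ and $Y$ consists of the $k$th powers of all forms of degree $n$, or $n$ is odd, $D=k(n+1)$, and $Y$ consists of the $k$th powers of the forms of degree $n+1$ with zero quadratic invariant.
\end{corollary}

Smooth Fano varieties of a given dimension form a bounded family~\cite{KMM}. This gives

\begin{corollary}
Regular homology projective spaces other than projective spaces and quadrics, taken in all dimensions together, belong to finitely many deformation families.
\end{corollary}

\section{Examples and open problems}\label{s5}

The following examples show that the restriction on the dimension cannot be dropped.

\begin{example}\label{e1}
The orbit closures of the octahedral sextic $t^5-t$ and of the icosahedral form $t^{11}+11t^6-t$ of degree $12$ are smooth Fano threefolds~\cite{MU}. They have $(r,N)=(2,6)$ and $(1,12)$.
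\end{example}

\begin{example}\label{e2}
The adjoint variety of $G_2$ is regular for a principal subgroup $\PGL_2$. Here $n=5$, $r=3$, $N=10$, and the numbers $\mu_i$ are $0,1,4,6,9,10$. We have $W_1=\{-1,1,3,4,5\}$ and $W_2=\{-4,-1,1,2,5\}$. So $u=3$, and the inequality of Lemma~\ref{wr} is an equality for $i=2$.
\end{example}

We close with two questions that our argument leaves open.

\begin{problem}
Do Examples~\ref{e1} and~\ref{e2} exhaust the exceptional varieties? In particular, does Theorem~\ref{main} hold with $n_0=6$?
\end{problem}

\begin{problem}
Classify the regular varieties of Picard number one on which $\partial$ has two Jordan blocks at the fixed point.
\end{problem}

\begin{thebibliography}{99}
\bibitem{AC1} E.~Akyildiz and J.B.~Carrell, Cohomology of projective varieties with regular $SL_2$ actions. Manuscripta Math. 58 (1987), 473--486.
\bibitem{AC2} E.~Akyildiz and J.B.~Carrell, A generalization of the Kostant--Macdonald identity. Proc. Nat. Acad. Sci. USA 86 (1989), 3934--3937.
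\bibitem{AF} P.~Aluffi and C.~Faber, Linear orbits of $d$-tuples of points in $\PP^1$. J. Reine Angew. Math. 445 (1993), 205--220.
\bibitem{AB} M.F.~Atiyah and R.~Bott, A Lefschetz fixed point formula for elliptic complexes. II. Ann. of Math. 88 (1968), 451--491.
\bibitem{BG} G.A.~Baker and P.~Graves-Morris, Pad\'e Approximants. Second edition, Cambridge University Press, 1996.
\bibitem{BB} A.~Bia{\l}ynicki-Birula, Some theorems on actions of algebraic groups. Ann. of Math. 98 (1973), 480--497.
\bibitem{Bo} R.~Bott, A residue formula for holomorphic vector-fields. J. Differential Geom. 1 (1967), 311--330.
\bibitem{BC} M.~Brion and J.B.~Carrell, The equivariant cohomology ring of regular varieties. Michigan Math. J. 52 (2004), 189--203.
\bibitem{Ge} A.O.~Gelfond, Sur les fonctions enti\`eres qui prennent des valeurs enti\`eres dans les points $\beta^n$. Mat. Sbornik 40 (1933), 42--47.
\bibitem{GS} L.~Godinho and S.~Sabatini, New tools for classifying Hamiltonian circle actions with isolated fixed points. Found. Comput. Math. 14 (2014), 791--860.
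\bibitem{Ha} A.~Hattori, $S^1$-actions on unitary manifolds and quasi-ample line bundles. J. Fac. Sci. Univ. Tokyo Sect. IA Math. 31 (1985), 433--486.
\bibitem{JT} D.~Jang and S.~Tolman, Hamiltonian circle actions on eight-dimensional manifolds with minimal fixed sets. Transform. Groups 22 (2017), 353--359.
\bibitem{Ke} G.~Kempf, The Grothendieck--Cousin complex of an induced representation. Adv. Math. 29 (1978), 310--396.
\bibitem{KMM} J.~Koll\'ar, Y.~Miyaoka and S.~Mori, Rational connectedness and boundedness of Fano manifolds. J. Differential Geom. 36 (1992), 765--779.
\bibitem{MU} S.~Mukai and H.~Umemura, Minimal rational threefolds. Lecture Notes in Math. 1016, Springer, 1983, 490--518.
\bibitem{MTV} E.~Mukhin, V.~Tarasov and A.~Varchenko, Bispectral and $(\mathfrak{gl}_N,\mathfrak{gl}_M)$ dualities. Funct. Anal. Other Math. 1 (2006), 47--69.
\bibitem{To} S.~Tolman, On a symplectic generalization of Petrie's conjecture. Trans. Amer. Math. Soc. 362 (2010), 3963--3996.
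\bibitem{Wu} S.~Wu, On the instanton complex of holomorphic Morse theory. Comm. Anal. Geom. 11 (2003), 775--807.
\end{thebibliography}

\end{document}
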